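# Koornwinder duality from a Hermitian form

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Koornwinder's polynomials $P_\lambda$ [Ko] extend the Askey–Wilson polynomials to $n$ variables and depend on six parameters. Macdonald conjectured that, suitably normalized, they are unchanged when index and argument are exchanged and two of the parameters are swapped. Van Diejen [D] proved this duality for a five-parameter subfamily, and showed that in general it implies the evaluation, norm and constant term conjectures. Sahi [S] proved it for all parameters, together with an analog for the nonsymmetric polynomials $E_\alpha$.

Sahi's proof follows the method of Cherednik [C1], [C2]. One presents a double affine Hecke algebra by generators and relations, constructs an anti-involution by checking every relation, and computes a certain functional by means of a normal form for the elements of the algebra. The accounts in [St] and [M] also go through this anti-involution, of which Ion [I] has given a topological construction. For the symmetric polynomials there are proofs without Hecke algebras, due to Chalykh [Ch] and Rains [R]. These first develop the theory of Baker–Akhiezer functions and of interpolation polynomials, respectively.

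Here we give a short proof of both of Sahi's duality theorems. They say that a certain form on Laurent polynomials is Hermitian, and this follows once we know the adjoints of Noumi's operators $T_0,\dots,T_n$. The point is that adjoints, unlike automorphisms, can be found *one generator at a time*. The Leibniz rule for $T_i$ reduces the question to the constant polynomial $1$, where it becomes the vanishing of a coefficient at a point.

As a result we need no presentation of the double affine Hecke algebra, no normal form or faithfulness theorem, and no involution of an algebra. We also avoid the braid relation for the dual affine generator, which is the longest verification in Sahi's construction. The intertwiners of [S] are not needed either, since a dimension count produces the $E_\alpha$ as the reproducing kernels of the form.

Section 2 states the results of Noumi and Lusztig that we assume. They are also the starting point of [S], and no result of [S] is used. In Section 3 we prove that the form is Hermitian, which already gives duality for arbitrary eigenfunctions. Section 4 shows that the $E_\alpha$ exist and that the form is nondegenerate. The duality theorems are read off in Section 5.

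Several ingredients are borrowed. The form is Cherednik's Fourier pairing, in the six-parameter version of [S, §7]. Our operator $A_0$ is Sahi's $U_n$, and parts (a)–(c) of Lemma 3.1 are among the short identities in [S, §4]. The specialization in Lemma 4.1 is also used in [S]. Lemma 4.2, and the fact that eigenfunctions pair as point evaluations, go back to Cherednik; see also [S, §5] and [St, §4]. We prove all of these below.

The closest precedent for a direct attack on the pairing is Okounkov's note [O] on symmetric polynomials of type $A$. He obtains symmetry by exhibiting an orthogonal basis. With six parameters such a basis would not be enough, since one would still have to show that the diagonal entries are fixed by the swap of parameters.

## 2. Preliminaries

Let $\mathbb F$ be the field of rational functions over $\mathbb Q$ in the square roots of $q,t,t_0,t_n,u_0,u_n$. Put $t_i=t$ and $u_i=1$ for $0<i<n$. We write $[y]=y^{1/2}-y^{-1/2}$ and, as in [S], we let $Z\sim y$ mean $Z-Z^{-1}=[y]$. This relation is preserved when $Z$ is conjugated.

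Let $\mathcal R=\mathbb F[x_1^{\pm1},\dots,x_n^{\pm1}]$. An element of $\mathcal R$ also stands for the operator of multiplication by it. A *monomial* is any nonzero scalar multiple of some $x^\alpha$, $\alpha\in\mathbb Z^n$.

2.1. *The operators $T_i$.* Let $s_0,\dots,s_n$ be the automorphisms of $\mathcal R$ given by
$$s_0:x_1\mapsto qx_1^{-1},\qquad s_i:x_i\leftrightarrow x_{i+1}\quad(0<i<n),\qquad s_n:x_n\mapsto x_n^{-1}.$$
Then $s_1,\dots,s_n$ generate the group $W_0$ of signed permutations, and we write $\mathcal S=\mathcal R^{W_0}$. Put
$$z_0=q^{1/2}x_1^{-1},\qquad z_i=x_i\quad(1\le i\le n),\qquad z_i'=s_i(z_i).$$
Thus $z_i'=z_i^{-1}$ for $i=0,n$, and $z_i'=x_{i+1}$ otherwise. In this notation Noumi's operators (see [N], or [S, (13)]) are
$$T_i^{\pm1}=t_i^{\pm1/2}+\phi_i\,(s_i-1),\qquad \phi_i=\frac{t_i^{-1/2}z_i'-t_i^{1/2}z_i-[u_i]}{z_i'-z_i}.\tag{1}$$
They preserve $\mathcal R$, because $z_i'-z_i$ divides $s_if-f$.

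Noumi proved that (1) defines a representation of the affine Hecke algebra of type $\widetilde C_n$. That is, the two operators in (1) are mutually inverse, and for $n>1$ the braid relations hold: $T_iT_j=T_jT_i$ for $|i-j|>1$, and $T_iT_{i+1}T_i\cdots=T_{i+1}T_iT_{i+1}\cdots$ with four factors on each side if $i=0,n-1$ and three otherwise.

Since $s_iz_i=z_i's_i$ as operators, formula (1) gives at once
$$T_i-T_i^{-1}=[t_i],\qquad z_i'T_i^{-1}-T_iz_i=[u_i],\qquad T_im=mT_i\ \text{ if } s_i(m)=m.\tag{2}$$
The middle identity is the Leibniz rule. Written out, it says
$$x_{i+1}=T_ix_iT_i\quad(0<i<n),\qquad (T_iz_i)^{-1}\sim u_i\quad(i=0,n).\tag{3}$$

2.2. *The operators $Y_j$.* Put
$$\Theta=T_1\cdots T_{n-1}T_nT_{n-1}\cdots T_1,\qquad Y_1=\Theta T_0,\qquad Y_{i+1}=T_i^{-1}Y_iT_i^{-1}\quad(0<i<n).\tag{4}$$
We use two standard facts about the affine Hecke algebra (see [L], or [St, §3]). The $Y_j$ commute with each other, and for $1\le i\le n$ the operator $T_i$ commutes with $m(Y)$ for each $s_i$-invariant monomial $m$.

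Introduce formal exponents $k,k'$ with $q^k=t^{1/2}$ and $q^{k'}=(t_0t_n)^{1/2}$. Let $\rho_j=k'+2(n-j)k$, and write $q^v=(q^{v_1},\dots,q^{v_n})$. From $T_i(1)=t_i^{1/2}$ we get $Y_j(1)=q^{\rho_j}$.

2.3. *Koornwinder polynomials.* For a partition $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$, let $P_\lambda\in\mathcal S$ be the monic polynomial of [Ko] with parameters $q,t$ and
$$a=t_n^{1/2}u_n^{1/2},\quad b=-t_n^{1/2}u_n^{-1/2},\quad c=q^{1/2}t_0^{1/2}u_0^{1/2},\quad d=-q^{1/2}t_0^{1/2}u_0^{-1/2}.$$
By Noumi's theorem (see [N], or [St, §5]), it is characterized in $\mathcal S$, up to a scalar, by
$$f(Y)P_\lambda=f(q^{\lambda+\rho})P_\lambda\qquad\text{for all } f\in\mathcal S.\tag{5}$$

## 3. The Hermitian form

Let $*$ be the automorphism of $\mathbb F$ that exchanges $t_0^{1/2}$ and $u_n^{1/2}$ and fixes the other four square roots. Extend it to a ring involution of $\mathcal R$ by $x_j^*=x_j^{-1}$, and write $q^{v^*}=(q^v)^*$. Then
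$$f^*(q^{v})=f(q^{-v^*})^*.\tag{6}$$

*Definition.* For $f,g\in\mathcal R$, put
$$\widehat f=f^*(Y),\qquad \ell(g)=g(q^{-\rho^*}),\qquad \langle f,g\rangle=\ell\bigl(\widehat f\,g\bigr).$$

This form is linear in $g$ and $*$-semilinear in $f$. By 2.2 and (6) it satisfies
$$\langle hf,g\rangle=\langle f,\widehat h\,g\rangle,\qquad \langle 1,g\rangle=\ell(g),\qquad \langle f,1\rangle=\ell(f)^*.\tag{7}$$

The adjoint of $T_i$ will turn out to be $A_i$, where
$$A_0=x_1^{-1}\Theta^{-1},\qquad A_i=T_i\quad(1\le i\le n).$$
We first check the transposes of (2) and of the equation $T_i(1)=t_i^{1/2}$.

3.1. LEMMA. *For $0\le i\le n$ we have:*

(a) $A_i-A_i^{-1}=[t_i]^*$;

(b) $A_i^{-1}\widehat{z_i'}-\widehat{z_i}A_i=[u_i]^*$;

(c) *$A_i$ commutes with $\widehat m$ for each $s_i$-invariant monomial $m$;*

(d) $\ell\circ A_i=(t_i^{1/2})^*\,\ell$.

*Proof.* Put $B=T_1\cdots T_{n-1}$ and $C=T_{n-1}\cdots T_1$, so that $\Theta=BT_nC$.

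Let $i\ge1$. Then (a) is contained in (2), and (c) in 2.2. For $i<n$, (b) is the recursion in (4). For $i=n$ it says that $T_n^{-1}Y_n\sim t_0$, which holds because $T_n^{-1}Y_n=CT_0C^{-1}$. At the point $q^{-\rho^*}$ we have
$$x_i/x_{i+1}=t^{-1}\quad\text{if } i<n,\qquad x_i=(t_nu_n)^{-1/2}\quad\text{if } i=n.\tag{8}$$
This makes the numerator of $\phi_i$ vanish, but not the denominator, which proves (d).

Now let $i=0$. By (3) we have $x_n=Cx_1B$, and by definition $\widehat{z_0}=q^{1/2}Y_1$. Hence
$$A_0^{-1}=B\,(T_nz_n)\,B^{-1},\qquad \widehat{z_0}A_0=\Theta\,(T_0z_0)\,\Theta^{-1}.$$
So (3) gives $A_0\sim u_n$ and $(\widehat{z_0}A_0)^{-1}\sim u_0$, which are (a) and (b). Part (d) follows from
$$\ell\circ x_1^{-1}=t^{n-1}(t_nu_n)^{1/2}\,\ell,\qquad \ell\circ\Theta=t^{n-1}t_n^{1/2}\,\ell .$$

For (c) we may assume $n>1$, and it suffices to show that $V=A_0Y_1=x_1^{-1}T_0$ commutes with $Y_2,\dots,Y_n$. By (4), these lie in the group generated by $T_2,\dots,T_n$ and $T_1T_0T_1^{-1}$. Both factors of $V$ commute with $T_2,\dots,T_n$. Finally, the braid relation, (3), and $x_2T_0=T_0x_2$ give
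$$V\,T_1T_0T_1^{-1}=x_1^{-1}T_1^{-1}T_0T_1T_0=T_1T_0\,x_2^{-1}T_1T_0=T_1T_0T_1^{-1}\,V.\qquad\square$$

3.2. PROPOSITION. *We have $\langle T_if,g\rangle=\langle f,A_ig\rangle$ for $0\le i\le n$ and all $f,g\in\mathcal R$.*

*Proof.* Fix $i$ and drop it from the notation. Put
$$\Delta(f,g)=\langle Tf,g\rangle-\langle f,Ag\rangle=\langle T^{-1}f,g\rangle-\langle f,A^{-1}g\rangle,$$
where the two expressions agree by (2) and (a). We claim that every monomial $m$ satisfies
$$\Delta(mf,g)=\Delta\bigl(f,\widehat{s(m)}\,g\bigr)\qquad\text{for all } f,g.\tag{9}$$
The monomials satisfying (9) form a group. It contains the $s$-invariant monomials, by (2), (7) and (c). It also contains $z$, since the Leibniz rule and (b) give
$$\begin{aligned}
\langle T(zf),g\rangle&=\langle T^{-1}f,\widehat{z'}g\rangle-[u]^*\langle f,g\rangle,\\
\langle zf,Ag\rangle&=\langle f,A^{-1}\widehat{z'}g\rangle-[u]^*\langle f,g\rangle .
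\end{aligned}$$
These elements generate the group of all monomials, so the claim holds.

By (d) we have $\Delta(1,g)=0$ for all $g$. Taking $f=1$ in (9), we conclude that $\Delta=0$. $\square$

3.3. THEOREM. *For all $f,g\in\mathcal R$ and $1\le j\le n$,*
$$\langle Y_jf,g\rangle=\langle f,x_j^{-1}g\rangle,\qquad \langle f,g\rangle=\langle g,f\rangle^*.$$

*Proof.* The operators $T_1,\dots,T_n$ are self-adjoint, and so is the palindrome $\Theta$. Therefore
$$\langle Y_1f,g\rangle=\langle T_0f,\Theta g\rangle=\langle f,A_0\Theta g\rangle=\langle f,x_1^{-1}g\rangle .$$
Since $Y_{j+1}=T_j^{-1}Y_jT_j^{-1}$ and $x_{j+1}^{-1}=T_j^{-1}x_j^{-1}T_j^{-1}$, the first identity follows for every $j$. It shows that the adjoint of $\widehat g$ is multiplication by $g$. Hence, by (7),
$$\langle f,g\rangle=\langle\widehat g\,f,1\rangle=\ell(\widehat g\,f)^*=\langle g,f\rangle^*.\qquad\square$$

## 4. Nonsymmetric Koornwinder polynomials

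We now obtain the joint eigenfunctions of the $Y_j$ from the form itself. To *specialize* will mean to set the square roots of $t,t_0,t_n,u_0,u_n$ equal to $1$. We write $(\alpha,\beta)$ for the standard inner product on $\mathbb Z^n$.

4.1. LEMMA. *Let $f_1,\dots,f_M\in\mathbb Q[x_1^{\pm1},\dots,x_n^{\pm1}]$ be linearly independent. Then $\det\langle f_i,f_j\rangle$ has a nonzero specialization. In particular, the form is nondegenerate on $\mathcal R$ and on $\mathcal S$.*

*Proof.* By (1), each $\langle x^\alpha,x^\beta\rangle$ is a Laurent polynomial in the six square roots. Under specialization $T_i$ becomes $s_i$, so $Y_j$ becomes the substitution $x_j\mapsto qx_j$, and $\langle x^\alpha,x^\beta\rangle$ becomes $q^{-(\alpha,\beta)}$. At $q=e^{-1}$ this kernel is positive definite, since for finitely many real numbers $b_\alpha$, not all zero,
$$\sum_{\alpha,\beta}b_\alpha b_\beta\,e^{(\alpha,\beta)}=\sum_{\gamma\in\mathbb Z_{\ge0}^n}\frac1{\gamma!}\Bigl(\sum_\alpha b_\alpha\alpha^\gamma\Bigr)^2>0 .$$
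This proves the first assertion. For the second, apply it to finite sets of the $x^\alpha$ and of their $W_0$-orbit sums. $\square$

*Definition.* For $\alpha\in\mathbb Z^n$, let $w_\alpha$ be the element of least length in $W_0$ for which $w_\alpha^{-1}\alpha$ is a partition. Put
$$\overline\alpha=\alpha+w_\alpha\rho,\qquad p_\alpha=(q^{-\overline\alpha})^*,\qquad \ell_\alpha(g)=g(p_\alpha).$$

Thus $\ell_0=\ell$. The points $p_\alpha$ are distinct, as $p_\alpha$ specializes to $q^{-\alpha}$. We let $s_0$ act on vectors by $s_0v=(-1-v_1,v_2,\dots,v_n)$, so that $(s_ig)(q^{-v})=g(q^{-s_iv})$ for $0\le i\le n$.

4.2. LEMMA. *For $0\le i\le n$, the functionals $\ell_\alpha\circ T_i^{\pm1}$ lie in the span of $\ell_\alpha$ and $\ell_{s_i\alpha}$.*

*Proof.* Let $r$ run over the positive roots $e_j\pm e_l$ $(j<l)$ and $e_j$. Put $k_r=k$ for the former and $k_r=k'$ for the latter, so that $\rho=\sum k_r r$.

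If $w^{-1}\alpha$ is a partition, then $w^{-1}$ makes negative every $r$ with $(r,\alpha)<0$. The $w$ whose chamber contains $\alpha+\epsilon(n,\dots,1)$, for small $\epsilon>0$, makes no other $r$ negative in this way, and so it is $w_\alpha$. With the convention $\operatorname{sgn}0=1$, we obtain
$$\overline\alpha=\alpha+\sum_r\operatorname{sgn}(r,\alpha)\,k_r r.\tag{10}$$

Let $\sigma$ be the linear part of $s_0$. It fixes the roots not involving $e_1$. The other positive roots are permuted by $r\mapsto r'=-\sigma r$, and for these $(r,s_0\alpha)=-1-(r',\alpha)$, whence $\operatorname{sgn}(r,s_0\alpha)\,r=\operatorname{sgn}(r',\alpha)\,\sigma r'$. So (10) gives $\overline{s_0\alpha}=s_0\overline\alpha$.

For $i\ge1$, the reflection $s_i$ negates its own root $r_i$ and permutes the other positive roots. So (10) gives
$$\overline{s_i\alpha}-s_i\overline\alpha=\begin{cases}0&\text{if } s_i\alpha\ne\alpha,\\ 2k_{r_i}r_i&\text{if } s_i\alpha=\alpha.\end{cases}$$

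Suppose that $s_i\alpha\neq\alpha$, as is always the case for $i=0$. Then $(s_ig)(p_\alpha)=g(p_{s_i\alpha})$. Moreover $\phi_i$ is regular at $p_\alpha$, because $s_i$ does not fix this point. The assertion now follows from (1).

If $s_i\alpha=\alpha$, the last display says that $p_\alpha$ satisfies (8). Then $\phi_i(p_\alpha)=0$, and $\ell_\alpha\circ T_i^{\pm1}$ is a multiple of $\ell_\alpha$. $\square$

4.3. THEOREM. *For each $\alpha\in\mathbb Z^n$ there is a unique $K_\alpha\in\mathcal R$ such that $\langle K_\alpha,g\rangle=g(p_\alpha)$ for all $g\in\mathcal R$. It spans the space of solutions $f\in\mathcal R$ of*
$$Y_jf=q^{\overline\alpha_j}f,\qquad j=1,\dots,n.\tag{11}$$
*Moreover $\ell(K_\alpha)=1$, and $x^\alpha$ occurs in $K_\alpha$ with nonzero coefficient.*

*Proof.* Put $|\beta|=\sum|\beta_j|$ and $N=|\alpha|$. Let $\mathcal R_N$ be the span of the $x^\beta$ with $|\beta|\le N$, and $\mathcal L_N$ the span of the corresponding $\ell_\beta$. Each $Y_j^{\pm1}$ contains just one factor $T_0^{\pm1}$. Also $s_0$ changes $|\beta|$ by one, while the other $s_i$ preserve it. So by Lemma 4.2 the semilinear map
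$$f\mapsto\langle f,\cdot\,\rangle=\ell\circ\widehat f$$
sends $\mathcal R_N$ into $\mathcal L_N$. It is injective by Lemma 4.1, and $\dim\mathcal L_N\le\dim\mathcal R_N$, so it is onto. Thus $K_\alpha$ exists in $\mathcal R_N$. It is unique by nondegeneracy, and $\ell(K_\alpha)^*=\langle K_\alpha,1\rangle=1$.

By Theorem 3.3,
$$\langle Y_jK_\alpha,g\rangle=\langle K_\alpha,x_j^{-1}g\rangle=(q^{\overline\alpha_j})^*g(p_\alpha)=\langle q^{\overline\alpha_j}K_\alpha,g\rangle,$$
so $K_\alpha$ satisfies (11). Conversely, if $f$ satisfies (11), then
$$\langle f,g\rangle=\langle g,f\rangle^*=\bigl(g^*(q^{\overline\alpha})\,\ell(f)\bigr)^*=\ell(f)^*g(p_\alpha),$$
so $f=\ell(f)K_\alpha$.

Finally, write $K_\alpha=\sum_{|\beta|\le N}b_\beta x^\beta$. The $b_\beta^*$ solve the linear system
$$\sum_\beta b_\beta^*\,\langle x^\beta,x^\gamma\rangle=\ell_\alpha(x^\gamma),\qquad|\gamma|\le N.$$
The right side has the same specialization as $\langle x^\alpha,x^\gamma\rangle$. By Cramer's rule and Lemma 4.1, $b_\alpha^*$ specializes to $1$, and so $b_\alpha\ne0$. $\square$

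*Definition.* The nonsymmetric Koornwinder polynomial $E_\alpha$ is the solution of (11) in which $x^\alpha$ has coefficient $1$.

This agrees with the definition in [S]. Theorem 4.3 shows also that $E_\alpha(q^{-\rho^*})\ne0$.

## 5. Duality

As in [S], consider the scalars
$$\mathcal E_{\alpha\beta}=E_\alpha^*(q^{\overline\beta})\,E_\beta(q^{-\rho^*}),\qquad \mathcal P_{\lambda\mu}=P_\lambda^*(q^{\mu+\rho})\,P_\mu(q^{-\rho^*}).$$
The next two statements are Theorem 7.4 and Corollary 7.5 of that paper.

5.1. THEOREM. *For all $\alpha,\beta\in\mathbb Z^n$ and all partitions $\lambda,\mu$,*
$$\mathcal E_{\alpha\beta}^*=\mathcal E_{\beta\alpha},\qquad \mathcal P_{\lambda\mu}^*=\mathcal P_{\mu\lambda}.$$

*Proof.* By (11) we have $\mathcal E_{\alpha\beta}=\langle E_\alpha,E_\beta\rangle$. Since $P_\lambda^*\in\mathcal S$, (5) gives $\mathcal P_{\lambda\mu}=\langle P_\lambda,P_\mu\rangle$. Now apply Theorem 3.3. $\square$

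5.2. COROLLARY (Macdonald's duality conjecture). *For all partitions $\lambda,\mu$, the denominators below are nonzero and*
$$\frac{P_\lambda(q^{\mu+\rho^*})}{P_\lambda(q^{\rho^*})}=\frac{P_\mu^*(q^{\lambda+\rho})}{P_\mu^*(q^{\rho})}.$$

*Proof.* By (5), $\langle f,P_\lambda\rangle=f^*(q^{\lambda+\rho})\,\ell(P_\lambda)$ for all $f\in\mathcal S$. So Lemma 4.1 forces $\ell(P_\lambda)\neq0$. Elements of $\mathcal S$ take the same value at $q^v$ and $q^{-v}$. Together with (6), this shows that the two denominators are $\ell(P_\lambda)$ and $\ell(P_\mu)^*$, and that the identity $\mathcal P_{\lambda\mu}^*=\mathcal P_{\mu\lambda}$ reads
$$P_\lambda(q^{\mu+\rho^*})\,P_\mu^*(q^\rho)=P_\mu^*(q^{\lambda+\rho})\,P_\lambda(q^{\rho^*}).\qquad\square$$

*Remark.* The duality anti-involution can now be recovered as a consequence. The form is Hermitian and nondegenerate, so taking adjoints is a semilinear anti-involution of the algebra of operators generated by the $T_i$ and the $x_j^{\pm1}$. It fixes $T_1,\dots,T_n$, sends $T_0$ to $A_0$, and exchanges $x_j$ with $Y_j^{-1}$. In particular, the braid relation between $A_0$ and $T_1$ follows without calculation.

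## References

[Ch] O. Chalykh, Macdonald polynomials and algebraic integrability, *Adv. Math.* **166** (2002), 193–259.

[C1] I. Cherednik, Macdonald's evaluation conjectures and difference Fourier transform, *Invent. Math.* **122** (1995), 119–145.

[C2] I. Cherednik, Nonsymmetric Macdonald polynomials, *Internat. Math. Res. Notices* (1995), no. 10, 483–515.

[D] J. F. van Diejen, Self-dual Koornwinder–Macdonald polynomials, *Invent. Math.* **126** (1996), 319–339.

[I] B. Ion, Involutions of double affine Hecke algebras, *Compositio Math.* **139** (2003), 67–84.

[Ko] T. H. Koornwinder, Askey–Wilson polynomials for root systems of type $BC$, *Contemp. Math.* **138** (1992), 189–204.

[L] G. Lusztig, Affine Hecke algebras and their graded version, *J. Amer. Math. Soc.* **2** (1989), 599–635.

[M] I. G. Macdonald, *Affine Hecke Algebras and Orthogonal Polynomials*, Cambridge Univ. Press, 2003.

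[N] M. Noumi, Macdonald–Koornwinder polynomials and affine Hecke rings (in Japanese), *Sūrikaisekikenkyūsho Kōkyūroku* **919** (1995), 44–55.

[O] A. Okounkov, A remark on Fourier pairing and binomial formula for Macdonald polynomials, *Funct. Anal. Appl.* **36** (2002), 134–139; arXiv:math/0110269.

[R] E. M. Rains, $BC_n$-symmetric polynomials, *Transform. Groups* **10** (2005), 63–132; arXiv:math/0112035.

[S] S. Sahi, Nonsymmetric Koornwinder polynomials and duality, *Ann. of Math.* **150** (1999), 267–282; arXiv:q-alg/9710032.

[St] J. V. Stokman, Koornwinder polynomials and affine Hecke algebras, *Internat. Math. Res. Notices* (2000), no. 19, 1005–1042; arXiv:math/0002090.
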